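# Tensor product varieties and crystals for Kac–Moody superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the tensor product theorem of Malkin and Nakajima to a class of Kac–Moody superalgebras with isotropic odd simple roots. At an odd vertex, the moment map is required to be regular nilpotent instead of zero. We construct the crystal bases, realize them on irreducible components, and prove the geometric tensor product decomposition. With folding, the results cover $\mathfrak{gl}(m|n)$, $\mathfrak{osp}(M|2n)$ for $M\ge2$, $F(4)$, $G(3)$, $D(2|1;\alpha)$ for $\alpha\in\mathbb Z_{>0}$, and infinite-dimensional families.

## 1. Introduction

### 1.1. Previous results

Malkin [M1] proved that two labellings of the components of a tensor product variety give an isomorphism of $\mathfrak{gl}_N$-crystals
$$\mathcal B(\mu^1)\otimes\mathcal B(\mu^2)\cong\bigsqcup_\lambda \operatorname{Irr}\mathfrak S(\mu^1,\mu^2;\lambda)\times\mathcal B(\lambda),$$
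where $\mathfrak S$ is a Spaltenstein variety. The best related results known to me are the following.

- **Lie algebras.** Tensor product varieties were treated in type ADE by Malkin [M2] and for all symmetric Kac–Moody algebras by Nakajima [N3]. Bozec [Bo] allowed loops. Highest weight crystals of non-symmetric type were realized by Savage [Sv] and by Hoskins–Jackson–Vernet [HJV].
- **Crystal bases with isotropic roots.** These were constructed for polynomial $\mathfrak{gl}(m|n)$-modules by Benkart–Kang–Kashiwara [BKK], for $D(2|1;\alpha)$ by Zou [Z], and in orthosymplectic types by Suzuki [Su] and Kwon [Kw]. Cheng–Kwon–Wang [CKW] found semisimple tensor categories for a much larger class of superalgebras, with the same multiplicities as for an associated algebra without isotropic roots. In the introduction to [Kw, II], Kwon states the expectation that crystal base theory extends to that class.
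- **Geometry for $\mathfrak{gl}(m|n)$.** Yang [Y] realized Schur superalgebras and polynomial modules by convolution. Flags with zero and regular nilpotent subquotients appear there, and components are counted by hook Schur functions.

To my knowledge, neither geometric crystal operators nor Malkin's theorem were known in the presence of an isotropic odd root. Theorem 2 supplies both. Theorem 1 confirms Kwon's expectation for the superalgebras defined below, in which every odd simple root is isotropic.

### 1.2. The superalgebras

Fix a finite set $I$, integers $a_{ij}\ge0$ with $a_{ii}=0$, and positive integers $d_i$ with $d_ia_{ij}=d_ja_{ji}$. For each $i$ choose a nonempty *alphabet* $\mathsf A_i=\{1,\dots,m_i+n_i\}$ of type $(m_i|n_i)$: the first $m_i$ letters are even and the rest are odd. Adjoining an even letter $0$ gives $\hat{\mathsf A}_i$. We also use the infinite even alphabet $\mathbb N$, as the direct limit of the types $(m|0)$.

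The simple roots $\alpha_\gamma$ are indexed by $\gamma=(i,k)$ with $k,k+1\in\hat{\mathsf A}_i$. The root is odd when these letters have different parities. The weight lattice is free on the $\alpha_\gamma$ and on symbols $\Lambda_i$. For $\xi=\sum w_i\Lambda_i-\sum v_{i,k}\alpha_{i,k}$ put
$$v_i=v_{i,0},\qquad r_i=v_{i,-1}=w_i+\sum_ja_{ij}v_j,\qquad \xi_{i,k}=v_{i,k-1}-v_{i,k},$$
with $v_{i,k}=0$ for the last letter. Let $s_{i,k}=\pm1$ according as the letter $k$ is even or odd, and set
$$(\alpha_{i,k},\xi)=d_i(s_{i,k}\xi_{i,k}-s_{i,k+1}\xi_{i,k+1}),\qquad \ell_{i,k}=d_is_{i,k}.$$

Let $U_q(\mathfrak g^{\mathsf A})$ be the quantum superalgebra attached to these data in [BKK, §2]. The roots at $i$ generate a copy of $\mathfrak{gl}_{\hat{\mathsf A}_i}$ with weight coordinates $\xi_{i,k}$. Those with $k\ge1$ generate the *tail* $\mathfrak{gl}_{\mathsf A_i}$.

One-letter alphabets already give every symmetrizable integer Cartan matrix with nonpositive off-diagonal entries and diagonal entries $2$ (even) or $0$ (odd). This includes the three exceptional superalgebras in the abstract.

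A *label* is a pair $\lambda=(w,\nu)$, where $w\in\mathbb Z^I$ and $\nu=(\nu_i)$ is a tuple of partitions, such that $r_i-v_i\ge(\nu_i)_1$ for $v_i=|\nu_i|$. It is *hook* if $(\nu_i)_{m_i+1}\le n_i$ for all $i$.

For hook $\lambda$, let $L^{\mathsf A}(\lambda)$ be the simple highest weight module whose highest weight has the given $w$ and restricts on each tail to the highest weight of the polynomial module of shape $\nu_i$. Otherwise put $L^{\mathsf A}(\lambda)=0$.

**Theorem 1.** *For every hook label $\lambda$, the module $L^{\mathsf A}(\lambda)$ lies in $\mathcal O_{\rm int}$ and has a polarizable crystal base in the sense of [BKK]. Its crystal $\mathcal B^{\mathsf A}(\lambda)$ is connected, and is obtained from the Kac–Moody crystal $\mathcal B^{\mathbb N}(\lambda)$ by rule (2.2).*

### 1.3. The varieties

Suppose now that all $d_i=1$. Take a graph with $a_{ij}$ edges between $i$ and $j$. Each edge gives opposite arrows $\omega,\bar\omega$, with signs $\epsilon(\bar\omega)=-\epsilon(\omega)$. Fix complex vector spaces $W_i$ of dimensions $w_i$.

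A representation $x$ consists of spaces $V_i$ and maps
$$B_\omega:V_i\to V_j\quad(\omega:i\to j),\qquad P_i:V_i\to W_i,\qquad Q_i:W_i\to V_i.$$
It is *stable* if $\ker P$ contains no nonzero $B$-invariant graded subspace. Put $\hat V_i=W_i\oplus\bigoplus_{\omega:i\to j}V_j$ and
$$\mathrm{out}_i=(P_i,B_\omega):V_i\to\hat V_i,\qquad \mathrm{in}_i=(Q_i,\epsilon(\omega)B_{\bar\omega}):\hat V_i\to V_i.$$
Stability makes $\mathrm{out}_i$ injective, and we regard it as an inclusion. Then $t_i=\mathrm{out}_i\,\mathrm{in}_i$ restricts on $V_i$ to the moment map $\mu_i=\mathrm{in}_i\,\mathrm{out}_i$. Let $\mathcal N(w)$ be the moduli space of stable representations, of all dimensions, with every $\mu_i$ nilpotent.

As in [M1], the *type* of a nilpotent $\mathbb C[t]$-module $M$ is the partition with parts $\dim t^{k-1}M/t^kM$. Write $\nu(x)$ for the tuple of types of the $V_i$.

**Flags.** For $X\subset\mathcal N(w)$, let $X^{\mathsf A}$ consist of points $x\in X$ together with $t_i$-invariant flags
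$$\hat V_i=F_i^{-1}\supset V_i=F_i^0\supset F_i^1\supset\dots\supset F_i^{m_i+n_i}=0$$
that are *admissible*: $t_i$ acts on $F_i^{k-1}/F_i^k$ by zero if the letter $k$ is even, and cyclically (with at most one Jordan block) if it is odd. The weight of such a point is given by $v_{i,k}=\dim F_i^k$.

**Cores.** Call $x$ *reduced* if every $\mathrm{in}_i$ is onto. Repeatedly replacing all $V_i$ by $\operatorname{im}(\mathrm{in}_i)$ ends at a reduced representation, the *core* of $x$. Let $\mathfrak R(w,\nu)$ be the set of reduced $x$ with $\nu(x)=\nu$. For nonempty irreducible $Y\subset\mathfrak R(\lambda)$, put
$$X_Y=\operatorname{core}^{-1}(Y),\qquad \mathfrak L_Y=X_Y^{\mathsf A}.$$

**Extensions.** Let $W=W'\oplus W''$, $X'\subset\mathcal N(w')$ and $X''\subset\mathcal N(w'')$. Define $X'*X''$ to be the set of $x\in\mathcal N(w)$ having a subrepresentation $(V'',W'')$ in $X''$ with quotient in $X'$. The subspace $V''$ is unique, because stability of the quotient makes it the largest $B$-invariant subspace of $P^{-1}(W'')$.

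### 1.4. The main theorem

Given nonempty irreducible subvarieties $Y^b\subset\mathfrak R(\lambda^b)$ for $b=1,\dots,l$, put
$$X=X_{Y^1}*\dots*X_{Y^l},\qquad \mathfrak T=X^{\mathsf A},\qquad \mathfrak S(\lambda)=X\cap\mathfrak R(\lambda).$$

**Theorem 2.**

(a) *Each $\mathfrak S(\lambda)$, and each weight piece of $\mathfrak L_Y$ and $\mathfrak T$, has pure dimension. Varying one subspace $F_i^k$ defines crystal operators on $\operatorname{Irr}\mathfrak L_Y$ and $\operatorname{Irr}\mathfrak T$. For $Y\subset\mathfrak R(\lambda)$ one has $\operatorname{Irr}\mathfrak L_Y\cong\mathcal B^{\mathsf A}(\lambda)$.*

(b) *Passing to subquotients and passing to the core induce crystal isomorphisms*
$$\mathcal B^{\mathsf A}(\lambda^1)\otimes\dots\otimes\mathcal B^{\mathsf A}(\lambda^l)\ \cong\ \operatorname{Irr}\mathfrak T\ \cong\ \bigsqcup_\lambda\operatorname{Irr}\mathfrak S(\lambda)\times\mathcal B^{\mathsf A}(\lambda).$$

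(c) *One has $\bigotimes_bL^{\mathsf A}(\lambda^b)\cong\bigoplus_\lambda L^{\mathsf A}(\lambda)^{\oplus|\operatorname{Irr}\mathfrak S(\lambda)|}$.*

Section 7 extends the theorem to the symmetrizable case.

For one vertex, $\mathfrak R(\lambda)$ is an arbitrary nilpotent orbit. Take $Y^b=\mathfrak R(\lambda^b)$ and the alphabet $(N-1|0)$. After dualizing, Malkin's variety is the homogeneous bundle over a Grassmannian with fibre $\mathfrak T$, and (b) is his main theorem. The alphabet $(m-1|n)$ gives all polynomial $\mathfrak{gl}(m|n)$-crystals. For any graph, the alphabets $(1|0)$ with $Y^b=\{0\}$ give Nakajima's crystal theorem.

For a small odd example, join two vertices of type $(0|1)$ by an edge and take $w=(1,0)$. Then $\mathfrak L_{\{0\}}$ has one point in each dimension $(0,0),(1,0),(1,1),(2,1),\dots$. This is the crystal of an infinite-dimensional $\mathfrak{sl}(2|1)$-module.

Theorem 2 concerns labels with $\mathfrak R(\lambda)\neq\emptyset$. These include all $(w,\emptyset)$ with $w\ge0$ and all summands of their tensor products. Theorem 1 has no such restriction.

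## 2. Type A facts and skeleta

Write $\|\kappa\|^2=\sum\kappa_k^2$ and $\kappa^-=(\kappa_2,\kappa_3,\dots)$. Write $\nu\prec\kappa$ if $\kappa/\nu$ is a horizontal strip. We use two known results.

**(F1)** (Spaltenstein [Sp, II.5], Hall [Ma, II].) In a module of type $\kappa$, the filtrations by submodules with subquotients of types $\rho^1,\dots,\rho^l$ form a variety of pure dimension $\frac12(\|\kappa\|^2-\sum\|\rho^j\|^2)$. It has $\langle s_\kappa,\prod s_{\rho^j}\rangle$ components.

**(F2)** ([BKK]; the case $m=0$ is classical.) For one alphabet $\mathsf A$ and a hook partition $\kappa$, the simple polynomial module $S^{\mathsf A}(\kappa)$ has a polarizable crystal base with connected crystal $\mathcal B^{\mathsf A}(\kappa)$. The characters are the hook Schur functions, which are linearly independent. Every component of $\mathcal B^{\mathsf A}(\square)^{\otimes r}$ is some $\mathcal B^{\mathsf A}(\kappa)$. For non-hook $\kappa$ the hook Schur function vanishes, and we put $S^{\mathsf A}(\kappa)=0$.

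Call a disjoint union of such crystals *polynomial*. A polynomial crystal is determined by its character. Each $\mathcal B^{\mathsf A}(\kappa)$ has no nontrivial automorphism, since it is connected and its highest weight occurs once.

Restriction from $\hat{\mathsf A}$ to $\mathsf A$ preserves polynomiality, as one sees by fixing the positions of $0$ in a word. Comparing characters therefore gives a unique isomorphism
$$\mathcal B^{\hat{\mathsf A}}(\kappa)|_{\mathfrak{gl}_{\mathsf A}}\cong\bigsqcup_{\nu\prec\kappa}\mathcal B^{\mathsf A}(\nu).\tag{2.1}$$

Fix $w$. A *skeleton* consists of:

- a set $H$ with a tuple of partitions $\nu(h)$ for each $h\in H$;
- for each $i$, a set $H_i$ with partitions $\kappa(g)$ and $\nu_j(g)$, $j\ne i$, for each $g\in H_i$, where $|\kappa(g)|=w_i+\sum_j a_{ij}|\nu_j(g)|$;
- bijections $H\cong\{(g,\nu_i):g\in H_i,\ \nu_i\prec\kappa(g)\}$ respecting the partitions.

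For any choice of alphabets, (2.1) gives
$$\mathcal B^{\mathsf A}(H):=\bigsqcup_{h\in H}\prod_j\mathcal B^{\mathsf A_j}(\nu_j(h))=\bigsqcup_{g\in H_i}\mathcal B^{\hat{\mathsf A}_i}(\kappa(g))\times\prod_{j\ne i}\mathcal B^{\mathsf A_j}(\nu_j(g)).\tag{2.2}$$
The last expression defines the operators indexed by $(i,k)$.

The crystal $\mathcal B^{\mathbb N}(H)$ determines the skeleton. Indeed, $H$ is its set of components under the tail operators, and $H_i$ is its set of components under these together with $(i,0)$.

## 3. Proof of Theorem 1

The idea of exchanging even and odd tails comes from super duality [CKW, Kw]. We carry it out with Hecke algebras, keeping track of inner products.

### 3.1. Euclidean modules

Work over the ordered field $\mathbb K$ of real Puiseux series in $q$, with valuation ring $\mathbb A$ and residue field $\mathbb R$. A module is *Euclidean* if it has finite-dimensional weight spaces and a positive definite polarization. Its vectors with $(u,u)\in\mathbb A$ form a lattice, spanned by any orthonormal basis. We denote the reduction of this lattice by a bar. Reduction commutes with orthogonal sums and tensor products.

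The polarization of $S^{\mathsf A}(\kappa)$ is unique up to a scalar. By (F2), its reduction has a canonical signed orthonormal basis, generated by the Kashiwara operators from the two unit highest weight vectors.

We use the following observation from [BKK, §2].

**(†)** If a signed crystal basis is connected and has a weight of multiplicity one, its span is simple under the Kashiwara operators and weight projections.

Indeed, a monomial in the operators taking one basis element to that weight kills all other basis elements of the same weight.

**Lemma 3.1.** *An isometric embedding of $U_q(\mathfrak{gl}_{\mathsf A})$-modules $S^{\mathsf A}(\nu)\to S^{\hat{\mathsf A}}(\kappa)$ respects the canonical signed bases.*

*Proof.* The target is the orthogonal sum of the $S^{\mathsf A}(\nu)$ with $\nu\prec\kappa$. Their reductions are simple by (†) and pairwise non-isomorphic. The span of the component $\mathcal B^{\mathsf A}(\nu)$ in (2.1) is thus a sum of some of them. By characters it is $\overline{S^{\mathsf A}(\nu)}$. The two signed bases of this space share their highest elements, so they coincide by connectedness. ∎

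### 3.2. Schur functors

Let $\mathbf V$ be the vector representation, with orthonormal basis $\mathbf v_a$, $a\in\mathsf A$. The Hecke algebra $\mathcal H_r$, with $(T_k-q^{-1})(T_k+q)=0$, acts on $\mathbf V^{\otimes r}$ on the right. The action is determined by
$$(\mathbf v_a\otimes\mathbf v_b)T=(-1)^{|a||b|}\mathbf v_b\otimes\mathbf v_a\qquad(a<b),$$
and by the eigenvalue of $T$ on $\mathbf v_a\otimes\mathbf v_a$, which is $q^{-1}$ for even $a$ and $-q$ for odd $a$. The $T_k$ are self-adjoint.

By quantum Schur–Weyl duality [Mi], the functor
$$\Phi^{\mathsf A}(D)=\mathbf V^{\otimes r}\otimes_{\mathcal H_r}D$$
sends the simple module $D_\kappa$ to $S^{\mathsf A}(\kappa)$. For $\mathsf A=\mathbb N$ it is an equivalence onto polynomial modules of degree $r$.

Suppose $D$ is Euclidean, meaning that it has a positive definite form for which the $T_k$ are self-adjoint. Define
$$(u\otimes d,u'\otimes d')=\sum_{\pi\in S_r}(uT_\pi,u')(T_{\pi^{-1}}d,d').\tag{3.1}$$
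This is symmetric. It is well defined because $\sum hT_\pi\otimes T_{\pi^{-1}}=\sum T_\pi\otimes T_{\pi^{-1}}h$ for $h\in\mathcal H_r$. It is a polarization because the two actions commute.

For $D=\mathcal H_r$ with orthonormal basis $T_\pi$, (3.1) is the original form on $\mathbf V^{\otimes r}$. Every simple Euclidean $D$ is an orthogonal summand of $\mathcal H_r$, so (3.1) is always positive definite. If $u$ is a strictly increasing word, then $d\mapsto u\otimes d$ is an isometric embedding. Hence $\Phi^{\mathbb N}$ is also an equivalence on Euclidean modules and isometries.

Now use $\hat{\mathsf A}$. The span of the words with $s$ zeros is induced from the $\mathcal H_s\otimes\mathcal H_{r-s}$-module $\mathbf v_0^{\otimes s}\otimes\mathbf V^{\otimes(r-s)}$, since minimal coset representatives simply shuffle the zeros. Therefore
$$\Phi^{\hat{\mathsf A}}(D)|_{\mathfrak{gl}_{\mathsf A}}=\bigoplus_s\Phi^{\mathsf A}(D[s]),\qquad D[s]=D\Big/\sum_{k<s}(T_k-q^{-1})D.\tag{3.2}$$
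For two words whose zeros occupy exactly the first $s$ places, only $\pi\in S_s\times S_{r-s}$ contribute to (3.1). So (3.2) is isometric when $D[s]$ has the form $\sum_{\pi\in S_s}q^{-\ell(\pi)}(T_{\pi^{-1}}d,d')$.

The coproduct gives
$$f_0(\mathbf v_0^{\otimes s}\otimes u)=\sum_{k=1}^sq^{k-1}\,\mathbf v_0^{\otimes(k-1)}\otimes\mathbf v_1\otimes\mathbf v_0^{\otimes(s-k)}\otimes u.$$
In terms of (3.2), this says
$$f_0(u\otimes d)=(\mathbf v_1\otimes u)\otimes\phi(d),\qquad \phi(d)=\sum_{k=1}^sq^{k-1}T_{s-1}\cdots T_kd.\tag{3.3}$$
Taking $\mathsf A=\mathbb N$ and $u=\mathbf v_2\otimes\mathbf v_3\otimes\cdots$ shows that $\phi:D[s]\to D[s-1]$ is well defined. It is $\mathcal H_{r-s}$-linear. The essential point is that **$D[s]$, its form, and $\phi$ are independent of $\mathsf A$.**

### 3.3. The module

Let $L=\mathbb K\otimes L^{\mathbb N}(\lambda)$. By Kashiwara [Ka], it is Euclidean and its crystal base is orthonormal in $\bar L$.

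All weights of $L$ have $v_{i,k}\ge0$ for $k\ge0$. They also have $\xi_{i,k}\ge0$: otherwise reflections could move a negative coordinate beyond the support, making some $v_{i,k}$ negative. Thus $L$ is polynomial over each $\mathfrak{gl}_{\hat{\mathbb N}}$.

Group the weights by $v=(v_i)$, and apply §3.2 at all vertices, with parameter $q^{d_i}$ at $i$. This gives
$$L=\bigoplus_v\Phi^{\mathbb N}(D_v)$$
for Euclidean modules $D_v$ over $\bigotimes_i\mathcal H_{v_i}$. Define
$$L'=\bigoplus_v\Phi^{\mathsf A}(D_v),$$
using unsigned tensor products over $I$ for now.

Fix $i$ and all $v_j$ with $j\ne i$. The corresponding part of $L$ is a polynomial module for the full algebra at $i$ and the tails elsewhere. It comes from a Euclidean module $\hat D$ over $\mathcal H_{r_i}\otimes\bigotimes_{j\ne i}\mathcal H_{v_j}$, and (3.2) identifies $D_v=\hat D[r_i-v_i]$ isometrically.

Applying (3.2) for $\mathsf A$ defines operators $e_i=e_{i,0}$ and $f_i=f_{i,0}$ on $L'$. They satisfy the relations of $U_q(\mathfrak{gl}_{\hat{\mathsf A}_i})$, respect the polarization, and commute with the other tails. The operator $f_i$ is given by (3.3), with a map $\phi_i$ independent of $\mathsf A$.

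It remains to prove $e_if_j=f_je_i$ for $i\ne j$. The adjoint of $f_i$ is $q^{-d_i}K_ie_i$, where $K_i$ acts on weight $\xi$ by $q^{(\alpha_{i,0},\xi)}$. So the relation is equivalent to
$$f_i^*f_j=q^{d_ia_{ij}}f_jf_i^*.$$
Splitting (3.1) into cosets gives
$$f_i^*(u\otimes d)=\sum_c\partial_i(uT_c)\otimes\phi_i^*(T_{c^{-1}}d).$$
Here $c$ runs over minimal representatives of $S_{v_i}/(S_1\times S_{v_i-1})$, and $\partial_i$ pairs the first letter of the $i$-th word with $\mathbf v_1$. Consequently
$$(f_i^*f_j-q^{d_ia_{ij}}f_jf_i^*)(u\otimes d)=\sum_c\bigl(\mathbf v_1\otimes_j\partial_i(uT_c)\bigr)\otimes\psi(T_{c^{-1}}d),$$
where $\mathbf v_1\otimes_j$ prefixes the $j$-th word and $\psi=\phi_i^*\phi_j-q^{d_ia_{ij}}\phi_j\phi_i^*$.

For $\mathsf A=\mathbb N$ the left side vanishes. Choose all words strictly increasing, with the $i$-th starting with $1$ and the $j$-th not containing $1$. Only $c=1$ contributes, so $\psi=0$. The relation therefore holds for every $\mathsf A$.

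Finally, order $I$ and let $\sigma_j$ be the parity operator of the $j$-th word. Multiply the odd generators at $i$ by $\prod_{j<i}\sigma_j$. Odd generators at different vertices now anticommute. So $L'$ is a Euclidean module for the algebra defined by the weight and $[e,f]$ relations.

### 3.4. The crystal base

Decompose $D_v$ and $\hat D$ orthogonally into simple modules, with Euclidean multiplicity spaces $K_\nu$ and $K^i_{\kappa,(\nu_j)_{j\ne i}}$. The Pieri rule for $D_\kappa[s]$ gives an isometry
$$K_\nu=\bigoplus_{\kappa\succ\nu_i}K^i_{\kappa,(\nu_j)_{j\ne i}},\tag{3.4}$$
independent of $\mathsf A$.

Apply Kashiwara's uniqueness theorem [Ka] to the Levi subalgebras in question. The signed crystal base of $L$ takes both forms in (2.2), where $H$ and $H_i$ are orthonormal bases, up to sign, of $\bigoplus\bar K_\nu$ and $\bigoplus\bar K^i$. By Lemma 3.1, (3.4) matches these bases. This defines a skeleton $H(\lambda)$ with $\mathcal B^{\mathbb N}(H(\lambda))=\mathcal B^{\mathbb N}(\lambda)$.

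Now $L'=\bigoplus K_\nu\otimes\bigotimes_jS^{\mathsf A_j}(\nu_j)$. Give $\bar L'$ the signed basis described by the first expression in (2.2). By Lemma 3.1 it is also described by the second expression, for every $i$. It is thus a crystal basis for every simple root, with crystal $\mathcal B^{\mathsf A}(H(\lambda))$. Since $L'$ is polynomial at each vertex, it satisfies the conditions defining $\mathcal O_{\rm int}$.

We check connectedness. Each nonempty piece indexed by $h\in H$ is connected by (F2). Let $h_\lambda$ index the piece containing the highest element of $\mathcal B^{\mathbb N}(\lambda)$. If $h\neq h_\lambda$, its tail-highest element in $\mathcal B^{\mathbb N}(\lambda)$ is not killed by some $\tilde e_{i,0}$. Thus $h=(g,\nu_i)$ with $\kappa(g)^-\subsetneq\nu_i$. A subpartition of a hook is a hook, so the piece $(g,\kappa(g)^-)$ is nonempty. It is joined to the piece $h$ inside the connected set indexed by $g$. Induction on $\sum|\nu_j|$ joins every piece to $h_\lambda$.

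The highest vector of the piece $h_\lambda$ spans its weight space and is killed by every $e_\gamma$. By (†), $L'$ is simple. Simple highest weight modules for the weight and $[e,f]$ relations are determined by their highest weight. Hence $L'=\mathbb K\otimes L^{\mathsf A}(\lambda)$, and the remaining relations of $U_q(\mathfrak g^{\mathsf A})$ hold automatically.

To descend to $\mathbb Q(q)$, normalize the highest vector to have norm one. Lift each crystal element by applying a monomial in the Kashiwara operators to that vector. The lifts lie in $L^{\mathsf A}(\lambda)$ and form an $\mathbb A$-basis of the lattice of $L'$. Their span over $\mathbb A\cap\mathbb Q(q)$ is therefore the intersection of that lattice with $L^{\mathsf A}(\lambda)$. This gives the required polarizable crystal base. ∎

## 4. Crystals of components

All sets below are constructible in each dimension vector. We use two elementary facts. First, if a set is partitioned into finitely many pieces of the same pure dimension, its components are the closures of the components of the pieces. Second, a nilpotent bundle endomorphism of constant type has a Jordan basis Zariski locally, and its centralizer is connected. So the components of an associated bundle of filtrations are pairs of components of the base and the fibre.

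### 4.1. Modifications

Fix $i$. Stability has the following reformulation.

**(St)** A representation is stable if and only if $\mathrm{out}_i$ is injective and there is no nonzero family $(S_j\subset\ker P_j)_{j\ne i}$, invariant under the arrows away from $i$, for which $\hat S=\bigoplus_{\omega:i\to j}S_j$ is $t_i$-invariant.

Indeed, such a family becomes destabilizing on adding $S_i=\mathrm{in}_i\hat S$. Conversely, a destabilizing subspace gives such a family, which is nonzero when $\mathrm{out}_i$ is injective.

An *$i$-modification* replaces $V_i$ by another subspace of $\hat V_i$ containing $t_i\hat V_i$, keeping $t_i$ and all data away from $i$. It preserves stability by (St). It preserves $\mu_j$ for $j\ne i$, because the contribution of $i$ to $\mu_j$ is minus a sum of diagonal blocks of $t_i$.

The *minimal* $i$-modification takes $V_i=t_i\hat V_i$. It lies between $V$ and the first term of the sequence defining the core, so it has the same core. Hence all modifications preserve the core. Also, repeated minimal modifications lead from any point to its core.

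### 4.2. Dimensions

Put
$$\delta(w,\nu)=\sum_iv_iw_i+\tfrac12\sum_{i,j}a_{ij}v_iv_j-\tfrac12\sum_i\bigl(v_i^2+\|\nu_i\|^2\bigr).$$
Define $\delta(\xi)$ by replacing $\|\nu_i\|^2$ with the sum over $k\in\mathsf A_i$ of $\xi_{i,k}^2$ for even letters and $\xi_{i,k}$ for odd letters. With the other partitions fixed,
$$\delta(w,\nu)=\text{const}-\tfrac12\bigl((r_i-v_i)^2+\|\nu_i\|^2\bigr).\tag{4.1}$$

Let $X$ be closed under modifications, and put $X_\nu=\{x\in X:\nu(x)=\nu\}$. Call $X$ *good of excess $c$* if each nonempty $X_\nu$ has pure dimension $\delta(w,\nu)+c$.

Fix $\nu_j$ for $j\ne i$ and a partition $\kappa$ of $r_i$. Let $X^{(i)}_\kappa$ be the open subset where $\mathrm{in}_i$ is onto in the stratum with $i$-th partition $\kappa^-$. On it, $\hat V_i$ has type $\kappa$. Write $\mathfrak F^{\mathsf A}(\kappa)$ for the variety of admissible flags in a module of type $\kappa$. There are three bundles:

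1. The part of $X_\nu$ where $\hat V_i$ has type $\kappa$ lies over $X^{(i)}_\kappa$. The fibre is irreducible if $\nu_i\prec\kappa$ and empty otherwise.
2. The part of $X^{\mathsf A}$ over $X_\nu$ has fibre $\prod_j\mathfrak F^{\mathsf A_j}(\nu_j)$.
3. The part of $X^{\mathsf A}$ over $X^{(i)}_\kappa$ has fibre $\mathfrak F^{\hat{\mathsf A}_i}(\kappa)\times\prod_{j\ne i}\mathfrak F^{\mathsf A_j}(\nu_j)$.

By (F1) and (4.1), in each weight the fibre has pure dimension equal to the difference of the values of $\delta$. In particular, if $X$ is good of excess $c$, then $X^{\mathsf A}$ has pure dimension $\delta(\xi)+c$ in weight $\xi$.

The converse holds for $\mathsf A=\mathbb N$. Indeed, $X_\nu$ is the open subset of a weight piece of $X^{\mathbb N}$ given by $F_i^k=t_i^kV_i$.

**Lemma 4.1.** *For irreducible $Y\subset\mathfrak R(\lambda)$, the set $X_Y$ is good of excess $\dim Y-\delta(\lambda)$.*

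*Proof.* We use Lusztig's induction [L1, §12] on $\sum v_i$. The reduced points of a stratum form $Y$ or the empty set. The remaining points are covered by finitely many bundles of the first kind. Their bases are open in strata with smaller $\sum v_i$, so all have the asserted pure dimension. ∎

### 4.3. The operators

Let $X$ be good and $\gamma=(i,k)$. Call two points of $X^{\mathsf A}$ *$\gamma$-equivalent* if they differ only in $F_i^k$. For $k=0$ this includes an $i$-modification. Put
$$M=F_i^{k-1}/F_i^{k+1},\qquad U=F_i^k/F_i^{k+1}.$$
By (F1) and the Pieri rule, the admissible $U$ of each possible dimension $u$ form an irreducible variety. The possible dimensions are as follows.

| Letters $k,k+1$ | $\beta(M)$ | Possible $u$ |
|---|---|---|
| even, even | $\operatorname{rank}t$ | $\beta\le u\le\dim M-\beta$ |
| even, odd | $\operatorname{rank}t$ | $\beta,\beta+1$; only $0$ if $M=0$ |
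| odd, odd | size of the second Jordan block, possibly $0$ | $\beta\le u\le\dim M-\beta$ |

Fix the weight and the types of $\hat V_i$, of $M$, and of the $V_j$ for $j\ne i$. The resulting stratum has the full pure dimension $\delta(\xi)+c$. To see this, start from $X^{(i)}_\kappa$, choose the flags with $F_i^k$ omitted, and then choose $U$. In (F1), the two terms involving the type of $M$ cancel.

The base of the last step does not depend on $u$. So a component of $X^{\mathsf A}$ is a component of such a base together with a possible value of $u$. Define $\tilde e_\gamma$ and $\tilde f_\gamma$ to decrease and increase $u$ by one, giving $0$ outside the allowed range. Then $\varepsilon_\gamma=u-\beta(M)$ at a generic point.

The bundle description gives the following.

**(S)** If a constructible set closed under $\gamma$-equivalence is dense in a component, it is dense in every component of that $\gamma$-string. Each string is exactly the set of components in which some such set is dense.

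## 5. The tensor product rule

For an extension with quotient $x'$ and subrepresentation $x''$, choose a splitting $V=V'\oplus V''$. A superscript $\sharp$ denotes the off-diagonal block, from primed to double-primed spaces. Put $y=(B^\sharp,P^\sharp,Q^\sharp)$. The blocks $\mu_j^\sharp$ are linear in $y$. Any extension of stable representations is stable.

**Lemma 5.1.** *Fix stable $x',x''$ and a vertex $i$. Given maps $s:\hat V'_i\to V''_i$ and $s_j:V'_j\to V''_j$ for $j\ne i$, there are $y$ and $\eta:\hat V'_i\to\hat V''_i$ such that*
$$\mu_j^\sharp=s_j\ \ (j\ne i),\qquad \mathrm{out}_i^\sharp=\eta\,\mathrm{out}'_i,\qquad \mathrm{in}_i^\sharp=s-\mathrm{in}''_i\,\eta.$$
*After conjugation by $1+\eta$, the inclusion $V_i\subset\hat V_i$ is block diagonal and $t_i^\sharp=s$. In particular, $y\mapsto(\mu_j^\sharp)_{j\in I}$ is onto.*

*Proof.* Use the last two equations to define the entries of $y$ at $i$. Then $t_i^\sharp=s+\eta t_i'-t_i''\eta$. The tuple $(\mu_j^\sharp)_{j\ne i}$ is an affine function of $\eta$ and the entries of $y$ away from $i$.

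Suppose that $(\zeta_j:V''_j\to V'_j)_{j\neq i}$ annihilates the image of its linear part under the trace pairing. Varying the entries away from $i$ shows that $P'_j\zeta_j=0$ and that $\zeta$ intertwines the arrows away from $i$. Varying $\eta$ gives $t'_i\hat\zeta=\hat\zeta t''_i$, where $\hat\zeta=0\oplus\bigoplus_{\omega:i\to j}\zeta_j$. By (St), the family $\operatorname{im}\zeta_j$ is zero. So the affine map is onto.

The conjugation statement is a direct multiplication. Finally, $\mu_i^\sharp=s|_{V'_i}$ is arbitrary. ∎

**Proposition 5.2.** *If $X'$ and $X''$ are good, then so is $X=X'*X''$, and the excesses add. Passing to quotient and subrepresentation induces a crystal isomorphism*
$$\operatorname{Irr}X^{\mathsf A}\cong\operatorname{Irr}X'^{\mathsf A}\otimes\operatorname{Irr}X''^{\mathsf A}.$$

*Proof.* **Step 1: the bijection.** We have $V_i''=V_i\cap\hat V_i''$, since $\mathrm{out}'_i$ is injective. So a modification of $x$ induces modifications of $x'$ and $x''$, and $X$ is closed under modifications.

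Submodules and quotients of a cyclic $\mathbb C[t]$-module are cyclic. The induced flags are therefore admissible, giving a map
$$\mathrm{gr}:X^{\mathsf A}\to X'^{\mathsf A}\times X''^{\mathsf A}$$
that respects $\gamma$-equivalence.

Fix a point of the target, of weights $\xi',\xi''$, and give $V'\oplus V''$ the direct sum flags. Let $E$ be the space of $y$ for which every $\mu_j^\sharp$ preserves the flags and vanishes on the even graded pieces. By Lemma 5.1, cyclicity of the odd pieces is a nonempty open condition on $E$.

Two elements of $E$ give the same point exactly when they differ by a change of splitting in $\operatorname{Hom}_F(V',V'')$, the space of flag-preserving maps. This group acts by translations, and freely by stability. Lemma 5.1 gives
$$\begin{aligned}
\dim E/\operatorname{Hom}_F
&=\sum_{i,j}a_{ij}v_i'v_j''+\sum_i(w_i'v_i''+v_i'w_i''-v_i'v_i'')-\sum_i\sum_{k\in\mathsf A_i\text{ even}}\xi'_{i,k}\xi''_{i,k}\\
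&=\delta(\xi'+\xi'')-\delta(\xi')-\delta(\xi'').
\end{aligned}$$

Thus, over each pair of weights, the source of $\mathrm{gr}$ is an open subset of a vector bundle, meeting every fibre. All these pieces have the required pure dimension. This gives a bijection $(Z',Z'')\mapsto Z'*Z''$ on components. Taking $\mathsf A=\mathbb N$ shows that $X$ is good.

**Step 2: reduction to rank one.** As in [M1], fix $\gamma$ and a $\gamma$-string in each factor. Choose sets $\Omega',\Omega''$ for these strings as in (S). Applying (S) to $\mathrm{gr}^{-1}(\Omega'\times\Omega'')$ shows that the corresponding components $Z'*Z''$ form a union of $\gamma$-strings.

An element of a tensor product of two strings is determined by its weight and its value of $\varepsilon$. In both crystal structures, $\tilde e_\gamma$ adds $\alpha_\gamma$ to the weight and lowers $\varepsilon$ by one. So it suffices to show that the generic value of $\varepsilon$ on $Z'*Z''$ is the one given by the tensor rule of [BKK, §2]:
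$$\varepsilon=\begin{cases}
\varepsilon'+\varepsilon''-\min(\varphi',\varepsilon'')&\text{(even, even)},\\
\varepsilon'\text{ if }M'\ne0,\quad\varepsilon''\text{ if }M'=0&\text{(even, odd)},\\
\varepsilon'+\varepsilon''-\min(\varepsilon',\varphi'')&\text{(odd, odd)}.
\end{cases}\tag{5.1}$$
In the middle case, $\dim M'$ is the value of the coroot on $\xi'$.

Every admissible extension $(M,U)$ of $(M',U')$ by $(M'',U'')$ occurs in the fibre of $\mathrm{gr}$. Indeed, extend its off-diagonal block to a block $s$ making the whole flag of $\hat V_i$ admissible. Since the letter $0$ is even, $s$ has image in $V_i''$. Choose admissible blocks $s_j$ at the other vertices and apply Lemma 5.1.

The fibre is irreducible. By semicontinuity, the generic $\beta(M)$ is the largest possible value over all these local extensions in the first two cases, and the smallest in the third.

**Step 3: the three cases.**

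*Even, even.* The map $t:M/U\to U$ has given diagonal blocks and an arbitrary block $M'/U'\to U''$. The primed diagonal block has kernel of dimension $\varphi'$, and the double-primed one has cokernel of dimension $\varepsilon''$. The maximal rank is $\beta'+\beta''+\min(\varphi',\varepsilon'')$, which gives (5.1).

*Even, odd.* Here $\varepsilon=\dim U/tM$. If $U'\ne0$, then $U''$ is a proper submodule of the cyclic module $U$. Hence $U''\subset tU$ and $\varepsilon=\varepsilon'$. If $U'=0\ne M'$, a generic block $M'\to U''$ gives $tM=U$, so $\varepsilon=0=\varepsilon'$. If $M'=0$, then $\varepsilon=\varepsilon''$.

*Odd, odd.* Put $R=\mathbb C[[t]]$ and $p=\dim M/U$. Choose $\mathbf a\in M$ generating $M/U$ and $\mathbf b$ generating $U$. Then, for some $g\in R$,
$$M=(R\mathbf a\oplus R\mathbf b)/\langle t^p\mathbf a+g\mathbf b,\ t^u\mathbf b\rangle,\qquad \beta=\min(p,u,\operatorname{val}g).$$
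The element $g$ matters only up to units and modulo $t^{\min(p,u)}$. So $(p,u,\beta)$ determines the pair $(M,U)$.

The relation lattice of $M'$ has a basis $\mathbf a'=t^{p'}\mathbf a+g'\mathbf b$, $\mathbf b'=t^{u'}\mathbf b$. These elements generate $M''$, with relations $t^{p''}\mathbf a'+g''\mathbf b'$ and $t^{u''}\mathbf b'$. Thus
$$g=t^{p''}g'+t^{u'}g'',$$
and any $g',g''$ giving the prescribed $\beta',\beta''$ can occur. It follows that
$$\beta\ge\min(p''+\beta',\,u'+\beta''),$$
with equality for $g'=t^{\beta'}$ and $g''=t^{\beta''}$. Since $p''=\varphi''+\beta''$ and $u'=\varepsilon'+\beta'$, this gives (5.1). ∎

## 6. Proof of Theorem 2

**Lemma 6.1.** *For good $X$ there is a skeleton $H(X)$, independent of $\mathsf A$, with $\operatorname{Irr}X^{\mathsf A}\cong\mathcal B^{\mathsf A}(H(X))$.*

*Proof.* The construction of §4.3 also defines operators on $\operatorname{Irr}\mathfrak F^{\mathsf A}(\kappa)$. In the second and third bundles of §4.2, the relevant operators act only on the fibres.

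Take one vertex and apply Proposition 5.2 to $\mathcal N(1)*\dots*\mathcal N(1)$. Its crystal is $\mathcal B^{\hat{\mathsf A}}(\square)^{\otimes r}$. Every Jordan type occurs among strictly triangular matrices. So the third bundle shows that $\operatorname{Irr}\mathfrak F^{\hat{\mathsf A}}(\kappa)$ is a polynomial crystal. By (F1), its character is the hook Schur function of $\kappa$. Hence it is $\mathcal B^{\hat{\mathsf A}}(\kappa)$.

Fixing the type of $F^0$ and using (F1) gives an isomorphism of tail crystals
$$\operatorname{Irr}\mathfrak F^{\hat{\mathsf A}}(\kappa)=\bigsqcup_{\nu\prec\kappa}\operatorname{Irr}\mathfrak F^{\mathsf A}(\nu).$$
Each term is therefore polynomial, and equals $\mathcal B^{\mathsf A}(\nu)$ by characters. By uniqueness, this decomposition is (2.1).

For general $X$, take $H=\bigsqcup\operatorname{Irr}X_\nu$ and $H_i=\bigsqcup\operatorname{Irr}X^{(i)}_\kappa$, the unions running over all the partitions involved. The first bundle makes this a skeleton. The second and third give the two descriptions in (2.2). They are compatible because the third projection is the composite of the other two. ∎

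**Lemma 6.2.** *For irreducible $Y\subset\mathfrak R(\lambda)$, one has $\operatorname{Irr}X_Y^{\mathbb N}\cong\mathcal B^{\mathbb N}(\lambda)$.*

*Proof.* We use Saito's theorem [Sa]. For a graph without loops and a framing $C$, let $\mathfrak L(C)$ be the variety of stable representations with $\mu=0$, $Q=0$ and $B$ nilpotent. Then $\operatorname{Irr}\mathfrak L(C)$, with the operators of §4.3, is the crystal of highest weight $\dim C$. Our reduction to this theorem is a version of Nakajima's slice argument [N2, §3].

It suffices to treat alphabets $(m|0)$ for all large $m$, since the resulting isomorphisms are unique. As in [N1, §7], regard the $F_i^k$ as spaces on a leg attached at $i$, with inclusions pointing inward and $\pm t_i$ pointing outward. This identifies $\mathcal N(w)^{\mathsf A}$ with the quiver variety $\mu=0$ of the enlarged graph. Under this identification, $\gamma$-equivalence is modification at $\gamma$ within $\mu=0$.

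Surjectivity of all incoming maps says $F_i^k=t_iF_i^{k-1}+F_i^{k+1}$. By descending induction, this is equivalent to $F_i^k=t_i^{k+1}\hat V_i$. So $X_Y^{\mathsf A}$ is the preimage of $Y$ under the core map of the enlarged graph. From now on, $i$ denotes a vertex of that graph.

By Lemma 4.1, shrinking $Y$ to a dense open subset does not change the components. We may therefore choose decompositions, regular in $x^\circ\in Y$,
$$\hat V_i^\circ=V_i^\circ\oplus C_i\oplus C_i',\qquad\ker\mathrm{in}_i^\circ=V_i^\circ\oplus C_i.$$
The dimension of $C_i$ is the value of the $i$-th coroot on $\lambda$.

A point with core $x^\circ$ has $V=V^\circ\oplus N$, where $(N,B^N)$ is a nilpotent unframed representation with zero moment map. The extension is given by maps $y_i:N_i\to\hat V_i^\circ$ satisfying
$$\mathrm{in}_i^\circ\,y_i+\sum_{\omega:i\to j}\epsilon(\omega)\,y_{\bar\omega}B^N_\omega=0,\tag{6.1}$$
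where $y_{\bar\omega}:N_j\to V_i^\circ$ is a component of $y_j$. A change of splitting $\zeta:N\to V^\circ$ adds $\mathrm{out}_i^\circ\zeta_i-(\zeta_jB^N_\omega)_\omega$ to $y_i$.

Induct along the socle series of $N$. The terms containing $B^N$ involve only earlier layers. So there is a unique $\zeta$ making the $V^\circ$-component of $y$ zero. For each choice of the $C$-component $P^N$, there is then a unique $C'$-component solving (6.1). These solutions are finite geometric series, hence regular in the data. By uniqueness they commute with restriction to subrepresentations of $N$.

A destabilizing subspace meets $V^\circ$ trivially. It therefore corresponds to a nonzero subrepresentation of $N$ on which $y$ can be made zero. By uniqueness, this happens exactly when $P^N$ vanishes on that subrepresentation. We obtain a bijective morphism
$$Y\times\mathfrak L(C)\longrightarrow X_Y^{\mathsf A}.$$
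Both sides have pure dimension in each weight, so their components correspond. The map commutes with minimal modifications, hence respects $\gamma$-equivalence. By (S) it induces a crystal isomorphism, and Saito's theorem applies. ∎

*Proof of Theorem 2.* The crystal for $\mathbb N$ determines the skeleton, so Lemmas 6.1 and 6.2 give $H(X_Y)\cong H(\lambda)$. By Theorem 1,
$$\operatorname{Irr}\mathfrak L_Y\cong\mathcal B^{\mathsf A}(H(\lambda))=\mathcal B^{\mathsf A}(\lambda).$$
If $\lambda$ is not hook, these sets are empty, by the induction in §3.4.

Lemma 4.1 and Proposition 5.2 show that $X$ is good of excess $c=\sum_b(\dim Y^b-\delta(\lambda^b))$. They also give the first isomorphism in (b). The set $\mathfrak S(\lambda)$ is open in $X_\nu$, so it has pure dimension $\delta(\lambda)+c$. This proves (a).

Since $X$ is closed under modifications, it is the union of the $X_S$, where $S$ runs over the components of all the $\mathfrak S(\lambda)$. By Lemma 4.1, each $X_S$ has excess $c$, while the preimages of intersections of distinct $S$ have smaller dimension. Hence
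$$\operatorname{Irr}\mathfrak T=\bigsqcup_S\operatorname{Irr}\mathfrak L_S.$$
By (S) this is a decomposition of crystals, proving (b).

A tensor product of modules with polarizable crystal bases is completely reducible [BKK, §2]. Its character is computed by (b). Characters of simple highest weight modules are triangular, so (c) follows. ∎

## 7. The symmetrizable case

Let $\theta$ be an automorphism of the graph preserving the signs $\epsilon$ and the alphabets, with no edge inside an orbit. The *folded datum* has the orbits $J$ as vertices, with
$$a_{JJ'}=\sum_{j\in J'}a_{ij}\quad(i\in J),\qquad d_J=|J|.$$
Every datum of §1.2 arises in this way [L2, 14.1.2]. Labels for the folded datum are the $\theta$-invariant labels.

**Theorem 3.** *Suppose the framings and the varieties $Y,Y^b$ are $\theta$-stable. The crystal and multiplicity statements of Theorem 2 hold for the folded superalgebra, with $\operatorname{Irr}$ replaced by the set of $\theta$-stable components. The operators are $\prod_{i\in J}\tilde e_{i,k}$ and $\prod_{i\in J}\tilde f_{i,k}$.*

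*Proof.* For Kac–Moody algebras, the fixed points of a highest weight crystal with these operators form the highest weight crystal of the folded datum [L2, 14.4; Sv].

Fix an orbit $J$. The full algebras at $i\in J$ and the tails elsewhere commute. Restricting $\mathcal B^{\mathbb N}(\lambda)$ to them gives, for $\mathsf A=\mathbb N$,
$$\mathcal B^{\mathsf A}(\lambda)=\bigsqcup_{g\in H_J}\ \prod_{i\in J}\mathcal B^{\hat{\mathsf A}_i}(\kappa_i(g))\times\prod_{j\notin J}\mathcal B^{\mathsf A_j}(\nu_j(g)).$$
Together with (2.1), this describes $H$ and all $H_i$, $i\in J$, in terms of $H_J$. So the same decomposition holds for every $\mathsf A$.

The factors have no nontrivial automorphisms, so $\theta$ acts through $H_J$ and by permuting factors. Its fixed points lie over $H_J^\theta$ and have one factor for each orbit. Thus $(H^\theta,(H_J^\theta)_J)$ is a skeleton for the folded datum, and
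$$\mathcal B^{\mathsf A}(H)^\theta=\mathcal B^{\mathsf A}(H^\theta).$$
Taking $\mathsf A=\mathbb N$ identifies this skeleton with that of the folded label. Theorem 1 then identifies the fixed crystal for all $\mathsf A$. The geometric action of $\theta$ agrees with this action, since both fix the highest element and permute the operators in the same way.

The bijections of Theorem 2(b) are $\theta$-equivariant. On fixed elements, the quantities in the tensor rule are constant along each orbit of simple roots, and distinct operators in an orbit do not affect one another's quantities. Taking fixed points therefore gives (b) for the folded datum. Part (c) follows from Theorem 1 and characters, as before. ∎
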